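\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\const}{\mathrm{const}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\im}{Im}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{A complete irreducible analytic metric of dimension at least three is determined by its curvature tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $g$ be a complete, locally irreducible, real-analytic Riemannian metric of dimension $n\ge4$. We prove that every Riemannian metric with the same curvature tensor $R^i_{\ jk\ell}$ is a constant multiple of $g$. No nondegeneracy of the curvature is assumed. In dimension $3$ this is false. We find all analytic exceptions, and in each of them the two metrics are still isometric after rescaling.
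\end{abstract}

\section{Definitions and results}

Throughout, $M$ is a connected manifold of dimension $n$, and metrics are smooth and positive definite. We call a metric \emph{nowhere reducible} if no open subset carries a parallel distribution of rank strictly between $0$ and $n$. For an analytic metric this is ordinary local irreducibility.

We ask when two metrics $g$ and $\bar g$ on $M$ can have the same curvature tensor:
\begin{equation}\label{same}
R^i_{\ jk\ell}=\bar R^i_{\ jk\ell}.
\end{equation}
Three elementary constructions give such pairs.

\begin{enumerate}
\item One can multiply $g$ by a constant. If $g$ is a product, one can rescale each factor separately, and replace a flat factor by any other flat metric.
\item On a surface, $g$ and $e^{2u}g$ satisfy \eqref{same} precisely when $u$ is harmonic.
\item The curvature tensor of a cone $dr^2+r^2h$ has no radial components and does not depend on $r$. It is therefore shared by all the metrics $f'(r)^2dr^2+f(r)^2h$ with $f,f'>0$.
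\end{enumerate}

So a uniqueness theorem needs irreducibility, dimension at least $3$, and a global assumption. For analytic metrics of dimension at least $4$, completeness turns out to be enough.

In fact we use only one consequence of analyticity. The \emph{nullity} of $g$ at $x$ is
$$N_x=\{T\in T_xM : R(\cdot,\cdot)T=0\}.$$
Let $U\subseteq M$ be the open set on which $\dim N_x$ is minimal. If $g$ is analytic, then $U$ is dense.

\begin{Th}\label{t1}
Let $g$ be a complete, nowhere reducible metric on $M^n$, $n\ge4$. Suppose that $g$ is analytic or, more generally, that $U$ is dense. Then every metric $\bar g$ satisfying \eqref{same} equals $\const\cdot g$.
\end{Th}

The metric $\bar g$ is not assumed to be complete or analytic. The density of $U$ cannot be omitted, even on the sphere, see \S\ref{examples}.

In dimension $3$ there is a fourth construction. We call a unit vector field $T$ on $(M^3,g)$ a \emph{shift field} if $R(\cdot,\cdot)T=0$, $\nabla_TT=0$, and the endomorphism $\nabla T$ of the plane $T^\perp$ commutes with the rotations of this plane. We write $\Phi_a$, $a\in\R$, for its flow.

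\begin{Th}\label{t2}
Let $g$ and $\bar g$ be analytic metrics on $M^3$, with $g$ complete and nowhere reducible. Then \eqref{same} holds if and only if
\begin{enumerate}
\item $\bar g=\const\cdot g$, or
\item $\bar g=\const\cdot\Phi_a^*g$, where $a\ne0$ and $\Phi$ is the flow of a shift field defined on all of $M$.
\end{enumerate}
The second case occurs on $\R^3$, and in this case the metrics are not proportional.
\end{Th}

Near a generic point, the metrics of the second case are given by the explicit formula \eqref{normal}, which contains one positive superharmonic function of two variables. By the two theorems, in every dimension $n\geq3$ the curvature tensor determines a complete, locally irreducible, analytic metric up to isometry and scale.

\begin{Cor}\label{c1}
Theorem \ref{t1} also holds for $n=3$ if $g$ has finite volume.
\end{Cor}

\begin{Cor}\label{c2}
Let $g$ be as in Theorem \ref{t1} or Corollary \ref{c1}. Then every diffeomorphism of $M$ that preserves $R^i_{\ jk\ell}$ is an isometry.
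\end{Cor}

The reducible case follows as well.

\begin{Cor}\label{c3}
Let $g$ and $\bar g$ be complete analytic metrics on a simply connected manifold which satisfy \eqref{same}. Then their nonflat irreducible de Rham factors define the same foliations. Corresponding factors of dimension $\ge3$ are isometric after rescaling, and those of dimension $2$ are related as in the second construction above.
\end{Cor}

The question has a long history. Nomizu and Yano \cite{NY1,NY2} showed that an irreducible analytic metric is determined up to a constant by $R$ \emph{together with all the derivatives} $\nabla^kR$. Our theorems say that for complete metrics the derivatives can be discarded if $n\ge4$, but not if $n=3$. The problem with $R$ alone was treated by Teleman \cite{Te} and Kowalski \cite{Ko1,Ko2} under pointwise regularity assumptions on $R$. For four-dimensional space-times it was studied by Hall and McIntosh \cite{HM}. The theorems of Kulkarni \cite{Ku} and Yau \cite{Ya} concern a different object, the sectional curvature function.

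If $N_x=0$ on a dense set, our argument is short and essentially classical. The substance of the paper is the case $N_x\neq0$ for all $x$, which to our knowledge had not been settled. Complete irreducible metrics of this kind exist in all dimensions $n\ge3$, see \cite{BKV}, and some of them are homogeneous \cite{DOV}.

\section{Proof of Theorems \ref{t1} and \ref{t2}}

\subsection{Plan of the proof}

In this section $n\ge3$, the metric $g$ is complete and nowhere reducible, $U$ is dense, and \eqref{same} holds. A bar marks an object built from $\bar g$; it never means complex conjugation. On $U$ we put $D=N^\perp$ and $m=\operatorname{rank}D$. Since $g$ is not flat, $m\ge2$. By continuity, $\bar g=\const\cdot g$ will follow once we know it on each connected component of $U$.

After recalling the basic equations of the nullity in \S\ref{known}, we show in \S\ref{irred} that $D$ is bracket generating and has no proper subbundle invariant under the curvature operators. In \S\ref{compare} this reduces the problem to the vanishing of one tensor $\sigma$. We then distinguish three cases:
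\begin{itemize}
\item Case 1: $m=n$ (\S\ref{case1}).
\item Case 2: $3\le m<n$ (\S\ref{case2}).
\item Case 3: $m=2$ (\S\ref{case3}).
\end{itemize}
They give Theorem \ref{t1} and leave only $n=3$, $m=2$. There the two metrics differ by a holomorphic function $q$ (\S\ref{nf}). In \S\ref{real} we use potential theory to show that $q$ is a real constant, and in \S\ref{end} we deduce Theorem \ref{t2}.

\subsection{Known formulas for the nullity}\label{known}

We work on $U$. The letters $X,Y,Z$ denote sections of $D$, and $S,T$ denote sections of $N$. The distribution $N$ is autoparallel, so $\nabla_T$ preserves $N$ and $D$. Since $g$ is complete and $\dim N$ is minimal on $U$, the leaves of $N$ in $U$ are complete \cite{Ma}.

Let $\nabla^0$ be the block-diagonal part of $\nabla$ with respect to $TM=N\oplus D$, and let
$$C_TX=(\nabla_XT)_D$$
be the \emph{splitting tensor}. The $1$-form $H=\nabla-\nabla^0$ has off-diagonal values, with $H_T=0$ and $H_XT=C_TX$. The curvature operators are block-diagonal and $R(T,\cdot)=0$. Hence the diagonal and off-diagonal parts of $R=R^0+d^{\nabla^0}H+H\wedge H$ give
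\begin{align}
R^0(T,\cdot)&=0,\label{R0}\\
(\nabla^0_SC)_T&=-C_TC_S,\label{ric}\\
(\nabla^0_XC)_TY&=(\nabla^0_YC)_TX.\label{cod}
\end{align}
The skew-symmetric part $W_T$ of $C_T$ satisfies
\begin{equation}\label{skew}
2g(W_TX,Y)=-g(T,[X,Y]).
\end{equation}
These four formulas hold for any autoparallel distribution annihilated by $R$.

Along the geodesic $\exp(tT)$, in a parallel frame, the solution of \eqref{ric} is
\begin{equation}\label{sol}
C_S(t)=C_S(\Id+tC_T)^{-1}.
\end{equation}
On a complete leaf it exists for all $t\in\R$. This gives the well-known conclusion (see e.g.\ \cite{FZ}):
\begin{equation}\label{eig}
C_T\text{ has no nonzero real eigenvalue; in particular, }W_T=0\text{ implies }C_T=0.
\end{equation}

\subsection{$D$ is irreducible and bracket generating}\label{irred}

The proof of the first lemma follows an idea that Szab\'o \cite{Sz1} used for semi-symmetric spaces.

\begin{Lemma}\label{l1}
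On every connected open subset of $U$ the following holds.
\begin{itemize}
\item[(a)] A nonzero subbundle $E\subseteq D$ invariant under all curvature operators equals $D$.
\item[(b)] A subbundle of $N$ that is $\nabla$-parallel along $D$ is zero.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $E$ be as in (a), and let $E'$ be its orthogonal complement in $D$, which is also invariant. In this proof $X,Y,Z$ are sections of $E$ and $V$ is a section of $E^\perp$. The pair symmetry of $R$ gives $R(X,V)=0$, and then the first Bianchi identity gives $R(X,Y)V=0$. The same applies to $E'$. As $D$ is spanned by the values of $R$, the vectors $R(X,Y)Z$ span $E$.

We have $(\nabla_XR)(Y,V)Z=-R(\nabla_XY,V)Z-R(Y,\nabla_XV)Z\in E$. By the second Bianchi identity, $(\nabla_VR)(X,Y)Z\in E$, and hence $\nabla_V(R(X,Y)Z)\in E$. So $E$ is parallel along $E^\perp$. In the same way, $E'$ is parallel along $E$.

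Let $\mathcal M_0$ be the module of sections of $E$. Let $\mathcal M_{k+1}$ be generated by $\mathcal M_k$ and the fields $\nabla_XQ$ with $Q\in\mathcal M_k$. Since $R(V,X)=0$,
$$\nabla_V\nabla_XQ=\nabla_X\nabla_VQ+\nabla_{[V,X]}Q,$$
and by induction $\nabla_V\mathcal M_k\subseteq\mathcal M_k$. Thus $\bigcup_k\mathcal M_k$ is closed under all covariant derivatives. Where its span has maximal dimension, this span is a parallel distribution, so it is $TM$.

A subbundle $F\perp E$ that is parallel along $E$ is orthogonal to every $\mathcal M_k$, and is therefore zero. Taking $F=E'$ gives (a), and taking $E=D$ gives (b).
\end{proof}

For homogeneous spaces the next statement was proved in \cite[Theorem B]{DOV}.

\begin{Lemma}\label{l2}
On a dense open subset of $U$, the sections of $D$ and their iterated brackets span $TM$. Consequently, a function on $U$ whose differential vanishes on $D$ is locally constant.
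\end{Lemma}

\begin{proof}
Consider an open set on which this span $L$ has constant rank; such sets have dense union. If $T\perp L$, then $C_T=0$ by \eqref{skew} and \eqref{eig}. Hence $\nabla_XY\in L$. For a section $S$ of $L\cap N$ we have $\nabla_XS=\nabla_SX+[X,S]\in L$. So $L$ and $L^\perp$ are parallel along $D$, and $L^\perp=0$ by Lemma \ref{l1}(b).
\end{proof}

\subsection{The difference of the two connections}\label{compare}

Write $\bar g=g(A\,\cdot,\cdot)$. The distributions $N$ and $D$ are the kernel and the span of the values of $R$. They are thus the same for both metrics, and $A$ preserves them. The curvature operators are skew-symmetric for both metrics, so they commute with $A$. (This commutation is a familiar tool, see \cite{HM} and \cite[\S2.8]{KM}.) Applying Lemma \ref{l1}(a) to the eigenspaces of $A|_D$, near the points where their dimensions are locally constant, we get
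$$A|_D=e^{2u}\,\Id$$
for a smooth function $u$ on $U$.

Put $P=\bar\nabla-\nabla$; it is a symmetric tensor, $P_VQ=P_QV$. Since $\nabla_TX$ and $\bar\nabla_TX$ lie in $D$, we have
\begin{equation}\label{bott}
\bar\nabla^0_XT=[X,T]_N=\nabla^0_XT.
\end{equation}
Hence $A|_N$ is $\nabla^0$-parallel along $D$. By Lemma \ref{l2}, \emph{its eigenvalues $\mu$ are locally constant}. Its eigenbundles $N_\mu$ are $\nabla^0$-parallel along $D$. It follows that the leaves of $N$ are also complete for $\bar g$, so \emph{\eqref{eig} holds for $\bar C$ too}.

Define $\sigma_T=P_T|_D$. By the symmetry of $P$, and because $\bar\nabla_T\bar g=0$,
\begin{equation}\label{sigma}
\sigma_T=\bar C_T-C_T=T(u)\,\Id+K_T,\qquad K_T\text{ skew-symmetric}.
\end{equation}
Comparing \eqref{skew} for the two metrics gives
\begin{equation}\label{W}
e^{2u}\,\bar W_T=\mu W_T\qquad\text{for }T\in N_\mu .
\end{equation}
Finally, $R$ satisfies the second Bianchi identity for both connections. The difference of these identities is
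\begin{equation}\label{bianchi}
[P_{V_1},R(V_2,V_3)]+[P_{V_2},R(V_3,V_1)]+[P_{V_3},R(V_1,V_2)]=0.
\end{equation}

\begin{Lemma}\label{l3}
Let $m<n$. If $\sigma=0$ on a connected open subset of $U$, then $\bar g=\const\cdot g$ there.
\end{Lemma}

\begin{proof}
Here $\bar W=W$. Suppose $e^{2u}\ne\mu$ on some open set, where $\mu$ is an eigenvalue of $A|_N$. By \eqref{W} and \eqref{eig}, $C_T=0$ there for all $T\in N_\mu$. Then $N_\mu$ is $\nabla$-parallel along $D$, contrary to Lemma \ref{l1}(b). So $A=\mu\,\Id$.
\end{proof}

\subsection{Proof in Case 1: $m=n$}\label{case1}

Now $\bar g=e^{2u}g$. Put $v=e^{-u}$. For $n\ge3$, the formula for the conformal change of curvature turns \eqref{same} into
$$\nabla dv=c\,g,\qquad c=\frac{|dv|^2}{2v}.$$
Differentiating the second equality and using the first, we get $dc=0$. Hence $R(\cdot,\cdot)\grad v=0$. Since $N=0$ on $U$, the function $v$ is locally constant.

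\subsection{Proof in Case 2: $3\le m<n$}\label{case2}

By Lemma \ref{l3} it suffices to show that $\sigma=0$.

\emph{Let $m=3$.} Equation \eqref{bianchi} for $T,X,Y$ says that $K_T$ commutes with all $R(X,Y)\in\mathfrak{so}(D)$. If $K_T\neq0$, these operators are multiples of $K_T$, and they all kill the axis of $K_T$. This is impossible since $D\cap N=0$. So $\bar C_T=C_T+T(u)\Id$. As $m$ is odd, $C_T$ has a real eigenvalue, which is $0$ by \eqref{eig}. Then $T(u)$ is a real eigenvalue of $\bar C_T$, and so it vanishes too.

\emph{Let $m\ge4$.} We first show that $u$ is locally constant. Let $\xi=(\grad u)_D$. By the Koszul formula,
\begin{equation}\label{PXY}
(P_XY)_D=X(u)Y+(X\wedge\xi)Y,\qquad\text{where }(X\wedge\xi)Y=g(\xi,Y)X-g(X,Y)\xi .
\end{equation}
Insert this into the $D$-block of \eqref{bianchi}. With $L(Y,Z)=R(Y,Z)\xi$, the first Bianchi identity reduces the result to
$$X\wedge L(Y,Z)+Y\wedge L(Z,X)+Z\wedge L(X,Y)=0.$$
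Contracting $X$ with one index of the bivector, we obtain
$$(m-3)L(Y,Z)=\ell(Z)Y-\ell(Y)Z,\qquad \ell(Y)=\tr L(Y,\cdot).$$
A second contraction gives $(2m-4)\ell=0$. Hence $L=0$, that is, $\xi\in N\cap D=0$. By Lemma \ref{l2}, $u$ is locally constant. We fix a component of $U$ and rescale $\bar g$ so that $u=0$ on it.

By \eqref{bott} and \eqref{PXY}, the $1$-form $B=\bar\nabla^0-\nabla^0$ now vanishes on $D$, while $B_T=P_T$. From \eqref{R0} we get
$$0=\bar R^0(X,T)-R^0(X,T)=\nabla^0_X(B_T)-B_{[X,T]}=(\nabla^0_XB)_T .$$
So, by Lemma \ref{l2}, the norms $|\sigma|$ and $|B|$ are constant.

Since $u=0$, the endomorphisms $C_T$ and $\bar C_T$ have the same symmetric part, and in particular the same trace $\tau(T)$. Take the trace of \eqref{ric} with $S=T$ for both metrics and subtract. For $T\in N_\mu$ we find, using \eqref{W},
$$\tau(P_TT)=\tr\bar C_T^2-\tr C_T^2=(1-\mu^2)|W_T|^2 .$$
On the other hand $\sigma_T=(\mu-1)W_T$, and $\mu>0$. Therefore
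\begin{equation}\label{est}
|\sigma_T|^2\le|\tau|\,|B|\,|T|^2\qquad\text{for }T\in N_\mu.
\end{equation}

It remains to find points where $|\tau|$ is arbitrarily small. Fix a point $x$ and consider the polynomial $p(T)=\det(\Id+C_T)$ on $N_x$. It is positive by \eqref{eig}. By \eqref{sol}, the norm of $\tau$ at $\exp_xT$ equals the norm of $\grad\log p$ at $T$. Suppose this norm were at least $\varepsilon>0$ everywhere. Along the unit speed gradient line starting at $0$ we would have $p\ge e^{\varepsilon t}$ and $|T|\le t$, which a polynomial does not allow. So $\inf|\tau|=0$, and by \eqref{est} the constant $|\sigma|$ is zero.

\subsection{Proof in Case 3: $m=2$}\label{case3}

Orient $D$ locally, and let $J$ be the rotation of $D$ by $\pi/2$. We identify the span of $\Id$ and $J$ with $\CC$. By \eqref{sigma}, $\sigma_T\in\CC$.

\begin{Lemma}\label{l4}
Let $m=2$. At every point where $\sigma\ne0$ we have $C_T\in\CC$ for all $T$. If there is such a point, then $n=3$.
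\end{Lemma}

\begin{proof}
By Lemma \ref{l1}(b), $C\ne0$ on a dense subset of $U$, so we may work on an open set where $\sigma\neq0$ and $C\ne0$. By \eqref{skew} and \eqref{eig}, the vectors $[X,Y]_N$ span a line there. Let $\nu$ be a unit field in this line. The same formulas show that the kernel of $T\mapsto C_T$ is the $g$-orthogonal complement of $\nu$ in $N$. Likewise, $\ker\bar C$ is its $\bar g$-orthogonal complement. In particular, $C_T=g(T,\nu)C_\nu$.

Suppose that $C_\nu\notin\CC$ on an open set. For $T\in\ker\bar C$ we have $C_T=-\sigma_T\in\CC$, so $T\perp\nu$. Thus the two kernels coincide and $\sigma$ vanishes on them. Moreover, $\nu$ is an eigenvector of $A$, so its $\bar g$-length is locally constant. By \eqref{ric}, the common kernel is parallel along $\nu$ for both connections. Hence $\nabla_\nu\nu=\bar\nabla_\nu\nu=0$, and \eqref{ric} gives
$$\nabla_\nu C_\nu=-C_\nu^2,\qquad \nabla_\nu\bar C_\nu+[\sigma_\nu,\bar C_\nu]=-\bar C_\nu^2 .$$
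The difference of these equations is $\nabla_\nu\sigma_\nu+\sigma_\nu^2+2\sigma_\nu C_\nu=0$. The first two terms lie in $\CC$, and $\sigma_\nu$ is a nonzero element of $\CC$. So $C_\nu\in\CC$, a contradiction.

Thus $C_\nu\in\CC\setminus\{0\}$ is invertible. For a section $T$ of $\ker C$, equation \eqref{cod} becomes
$$g(\nabla_XT,\nu)\,C_\nu Y=g(\nabla_YT,\nu)\,C_\nu X,$$
whence $g(\nabla_XT,\nu)=0$. So $\ker C$ is $\nabla$-parallel along $D$. By Lemma \ref{l1}(b) it is zero, and $n=3$. (This last step is a special case of a splitting theorem of Szab\'o \cite{Sz2}.)
\end{proof}

If $n\ge4$, Lemmas \ref{l4} and \ref{l3} settle Case 3. This completes the proof of Theorem \ref{t1}.

\subsection{A normal form for metrics with a shift field}\label{nf}

Let $T$ be a shift field. We regard $C=C_T$ as a complex function and extend $J$ by $JT=0$. Where $\im C\ne0$ we write
$$1/C=\zeta=s+ib,$$
and orient $T^\perp$ so that $b>0$. Below, $\Delta$ and $\grad$ refer to the Euclidean metric of the coordinates $x_1,x_2$, and subscripts denote partial derivatives.

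\begin{Lemma}\label{l5}
Near a point where $\im C\ne0$ we have $T\zeta=1$ and $d\zeta(JX)=i\,d\zeta(X)$ for $X\perp T$. If $x_1+ix_2$ is a holomorphic coordinate on the local space of orbits of $T$, then $b=b(x_1,x_2)$, $T=\partial_s$, and
\begin{equation}\label{normal}
g=(ds+b_1dx_2-b_2dx_1)^2+(s^2+b^2)\,h,\qquad h=\frac{\rho}{b}\,(dx_1^2+dx_2^2),\quad \rho=-\tfrac12\Delta b>0 .
\end{equation}
Conversely, for any function $b>0$ with $\Delta b<0$, the field $\partial_s$ is a shift field of \eqref{normal} with $C=1/(s+ib)$. If $\kappa$ is the Gauss curvature of $h$, then
\begin{equation}\label{curv}
R=(1-\kappa)\,\mathrm{vol}_h\otimes J=\frac12\Big(\frac{4\rho}{b}+|\grad\log b|^2+\Delta\log\rho\Big)\,dx_1\wedge dx_2\otimes J .
\end{equation}
In particular, the flow of $\partial_s$ preserves $R$.
\end{Lemma}

\begin{proof}
The equations for $\zeta$ are \eqref{ric} and \eqref{cod}. The flow of $T$ preserves $T^\perp$ and acts on it conformally, so $J$ descends to the orbit space. The form $ds-db\circ J$ vanishes on $T^\perp$ and equals $1$ on $T$. Hence
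$$\eta:=g(T,\cdot)=ds+b_1dx_2-b_2dx_1,\qquad d\eta=\Delta b\;dx_1\wedge dx_2 .$$
On the other hand, $d\eta(X,JX)=2\im C\,|X|^2=-2b|X|^2/(s^2+b^2)$. This proves \eqref{normal}.

For the converse, let $\omega=\omega^1+i\omega^2$ be an oriented orthonormal coframe of $h$, so that $d\omega=-i\varphi\wedge\omega$ and $d\varphi=-\kappa\,\mathrm{vol}_h$. Then $\theta^1+i\theta^2=\theta=(s+ib)\omega$ and $\theta^3=\eta$ form an orthonormal coframe of $g$. The form $d(s+ib)-\eta=(b_2+ib_1)(dx_1+i\,dx_2)$ is a multiple of $\omega$. Therefore
$$d\theta=-i\varphi\wedge\theta-\omega\wedge\eta,\qquad d\eta=\omega^1\wedge\theta^1+\omega^2\wedge\theta^2 .$$
So the connection forms are $\omega^2_{\ 1}=\varphi$ and $\omega^1_{\ 3}+i\omega^2_{\ 3}=\omega=\theta/(s+ib)$. The curvature forms are
$$\Omega^1_{\ 3}+i\Omega^2_{\ 3}=d\omega+i\varphi\wedge\omega=0,\qquad \Omega^2_{\ 1}=d\varphi+\omega^1\wedge\omega^2=(1-\kappa)\,\mathrm{vol}_h.$$
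Finally, $\kappa\,\mathrm{vol}_h=-\frac12\Delta\log(\rho/b)\,dx_1\wedge dx_2$, which gives \eqref{curv}.
\end{proof}

From now on we are in the setting of Theorem \ref{t2}. If $g$ has a shift field, then $\im C\ne0$ on a dense set, by Lemma \ref{l1}(b) and \eqref{eig}. By Lemma \ref{l5}, $\Phi_a$ preserves $R$, and for $a\neq0$ it is not a homothety. This proves the ``if'' part of the theorem.

For the ``only if'' part, assume \eqref{same} and $\bar g\ne\const\cdot g$. By \S\ref{case1}, $m=2$. By analyticity, $A$ has eigenvalues $\mu,e^{2u},e^{2u}$ on all of $M$, with a single constant $\mu$. We rescale $\bar g$ so that $\mu=1$.

On the nonempty open set $\{u\ne0\}$ the eigenvalue $1$ is simple. Its unit eigenvector $T$ is analytic, defined up to sign, and spans $N$ at the points of $U$. By Lemma \ref{l3}, $\sigma\ne0$ on a dense subset of $\{u\neq0\}$. By Lemma \ref{l4} and continuity, $T$ is a shift field for both metrics on all of $\{u\ne0\}$.

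Let $O=\{u\ne0,\ \im C\ne0\}$; this set is open and nonempty. By \eqref{W}, $e^{2u}\im\bar C=\im C$. Hence on $O$ we can write $1/\bar C=\bar\zeta=\bar s+i\bar b$ with $\bar b>0$, and
\begin{equation}\label{u}
e^{2u}=\frac{b\,(\bar s^2+\bar b^2)}{\bar b\,(s^2+b^2)} .
\end{equation}
By Lemma \ref{l5}, the function
$$q=\bar\zeta-\zeta$$
is constant along $T$ and holomorphic on the local orbit spaces. In particular $\bar\rho=\rho$, and by \eqref{curv} the condition \eqref{same} reads
\begin{equation}\label{E}
\frac{4\rho}{b}+|\grad\log b|^2=\frac{4\rho}{\bar b}+|\grad\log\bar b|^2 .
\end{equation}

We will also use these formulas outside $O$. Let $\Sigma$ be an analytic surface immersed in $O$ transversally to $T$, with a choice of $T$ along it. Define
$$\Psi:\Sigma\times\R\to M,\qquad \Psi(p,t)=\exp_p(tT).$$
The tensors $\Psi^*g$ and $\Psi^*\bar g$ are analytic. So they are given by \eqref{normal} and \eqref{u}, with $s=s(p)+t$ and $\bar s=\bar s(p)+t$, for \emph{all} $t\in\R$. In particular, $\Psi$ is a local diffeomorphism.

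\subsection{The function $q$ is real}\label{real}

\begin{Lemma}\label{l6}
On $O$ we have $\bar b=b$.
\end{Lemma}

\begin{proof}
Suppose not. Where $b\ne\bar b$, let $\zeta_-$ be the one of $\zeta,\bar\zeta$ with the smaller imaginary part, and let $\zeta_+$ be the other. Put
$$\beta=\im\zeta_->0,\qquad w=x+iy=\zeta_+-\zeta_-,\qquad y>0 .$$
At a point where $\zeta_-$ is purely imaginary, \eqref{u} gives
\begin{equation}\label{gap}
e^{2|u|}=\frac{x^2+(\beta+y)^2}{\beta(\beta+y)}\ge1+\frac y\beta .
\end{equation}
Moving along a line $t\mapsto\Psi(p,t)$ we reach such a point, and by \eqref{gap} it lies in $O$. Let $\Sigma$ be a connected component of the set of pairs $(p,T_p)$ with $p\in O$, $b\ne\bar b$ and $\operatorname{Re}\zeta_-=0$. It is transversal to $T$, so it is a Riemann surface. The function $w=\pm q$ maps it holomorphically to the upper half-plane $\mathbb H$.

\emph{Step 1: the equation becomes linear.} We rewrite \eqref{E} as
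\begin{equation}\label{E2}
4\rho\Big(\frac1\beta-\frac1{\beta+y}\Big)=|\grad\log(\beta+y)|^2-|\grad\log\beta|^2 .
\end{equation}
The left side is positive, whereas at a zero of $dy$ the right side would be nonpositive. So $dw\ne0$, and we use $x,y$ as local coordinates.

Define $\chi>0$ by $\beta=y\sinh^2\chi$, so that $\beta+y=y\cosh^2\chi$. Then \eqref{E2} becomes
\begin{equation}\label{rho}
2\rho=-\chi_y\sinh2\chi-2y\cosh2\chi\,|\grad\chi|^2 .
\end{equation}
Direct differentiation gives
$$-2\rho=\Delta\beta=(y\Delta\chi+2\chi_y)\sinh2\chi+2y\cosh2\chi\,|\grad\chi|^2.$$
Adding the last two equations, we obtain
\begin{equation}\label{lap}
\chi_{xx}+\chi_{yy}+\frac1y\chi_y=0 .
\end{equation}
Since $\rho>0$, equation \eqref{rho} also yields
\begin{equation}\label{bounds}
|\grad\chi|<\frac{\tanh2\chi}{2y},\qquad\rho<\frac{\sinh2\chi}{4y}.
\end{equation}

\emph{Step 2: $w:\Sigma\to\mathbb H$ is a diffeomorphism.} Take a smooth path $[0,1]\to\mathbb H$ and a lift of it to $\Sigma$ over $[0,t_0)$. By \eqref{bounds}, $|\grad\log\sinh2\chi|<1/y$. So along the lift $\chi$ and $\beta$ stay in compact subsets of $(0,\infty)$, and $\grad\beta$ and $\rho$ are bounded. On $\Sigma$ the pair $(s,b)$ is either $(0,\beta)$ or $(x,\beta+y)$. By \eqref{normal}, the lift has finite $g$-length, so it converges in $M$.

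At the limit point $u\ne0$ by \eqref{gap}. Hence $T$, $C$ and $\bar C$ are continuous there. As $\zeta_-$, $\zeta_+$ and $w$ stay in compact subsets of $\mathbb H$, the limit belongs to $\Sigma$. Thus the local diffeomorphism $w$ lifts all smooth paths. It is therefore a covering of $\mathbb H$, and we identify $\Sigma$ with $\mathbb H$.

\emph{Step 3: a divergent curve of finite length.} Regard $x$ as the coordinate along an axis in $\R^3$ and $y$ as the distance from this axis. By \eqref{lap}, $\chi$ is a positive harmonic function on the complement of the axis. A line in $\R^3$ is a polar set, so $\chi$ extends to a positive superharmonic function on $\R^3$. By the Riesz decomposition theorem,
$$\chi(x,y)=\const+\int_\R\frac{d\lambda(t)}{\sqrt{(x-t)^2+y^2}}$$
for a positive measure $\lambda$ with $\int(1+|t|)^{-1}d\lambda<\infty$; see \cite[Chapters 4 and 5]{AG} for both facts. Hence
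$$-y\chi_y=\int_\R\frac{y^2\,d\lambda(t)}{((x-t)^2+y^2)^{3/2}} .$$
The kernel is an approximate identity of total mass $2$ which decreases with $|x-t|$. So $-y\chi_y\to2\lambda'(x)$ as $y\to0$ for almost every $x$, where $\lambda'$ is the density of the absolutely continuous part of $\lambda$.

Since $\lambda'(t)/(1+|t|)$ is integrable, we can fix $x\ne0$ for which this limit exists and is less than $1/4$. Integrating in $y$, we get $e^{2\chi}=O(y^{-1/2})$ as $y\to0$. Together with \eqref{bounds} this gives
$$b,\ \bar b=O(y^{1/2}),\qquad b_x=O(y^{-1/2}),\qquad\rho=O(y^{-3/2}).$$

Consider the curve in $\Sigma\times\R$ with this value of $x$, with $0<y\le1$, and with $s=0$. By \eqref{normal}, its squared speed is $b_x^2+b\rho=O(1/y)$. So its image under $\Psi$ has finite $g$-length and converges in $M$ as $y\to0$. But $\bar s=\pm x$ on this curve, and \eqref{u} gives $e^{2u}\ge x^2/(b\bar b)\to\infty$. This contradicts the continuity of $A$.
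\end{proof}

\begin{Rem}
Lemma \ref{l6} has no local proof. For $0<k<1/2$ the function $\chi=-k\log y$ solves \eqref{lap}, and \eqref{rho} is positive for small $y$. It gives incomplete metrics with $\bar b\ne b$ that satisfy \eqref{same} and have complete nullity lines.
\end{Rem}

\subsection{End of the proof of Theorem \ref{t2}}\label{end}

By Lemma \ref{l6} the holomorphic function $q$ is real. On a small open subset of $O$ it is therefore a constant $a$, and $a\ne0$ by \eqref{u}. There $\bar s=s+a$ and $\bar b=b$, which means that
\begin{equation}\label{germ}
T\text{ is an analytic shift field, and the map }\Phi(p)=\exp_p(aT)\text{ satisfies }\Phi^*g=\bar g .
\end{equation}
We have to extend $T$ to $M$.

At any point there is at most one germ $T$ with the property \eqref{germ}. Indeed, two such germs agree up to sign, because they span $N$ on $U$. If both $T$ and $-T$ had the property, \eqref{normal} would give $(s+a)^2=(s-a)^2$ on an open set, which is absurd. So these germs fit together to a field $T$ on a nonempty open set $G$. We show that $G$ is closed.

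Let $p_k\in G$ converge to $p$; we may assume that $aT(p_k)$ converges to a vector $v$. By analyticity, the velocity of the geodesic $\exp(tT(p_k))$ is annihilated by $R$ for all $t$. The same then holds for $\exp(tv)$, so this geodesic has no conjugate points. Hence the map $\mathcal E=(\pi,\exp):TM\to M\times M$ is an analytic diffeomorphism near $v$.

A local isometry from an open subset of a simply connected analytic Riemannian manifold to a complete analytic one extends to the whole manifold, provided the subset is connected \cite[Chapter VI, \S6]{KN}. So the germ of $\Phi$ at $p_k$ extends to a local isometry $F_k:(\mathcal B,\bar g)\to(M,g)$, where $\mathcal B$ is a fixed small ball around $p$. These maps are $1$-Lipschitz, and $F_k(p_k)\to\exp v$. If $\mathcal B$ is small enough and $k$ is large, then
$$p'\mapsto \tfrac1a\,\mathcal E^{-1}\big(p',F_k(p')\big)$$
is an analytic vector field on $\mathcal B$ which agrees with $T$ near $p_k$. By analyticity it satisfies \eqref{germ} on all of $\mathcal B$. Thus $p\in G$.

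We conclude that $G=M$ and $\bar g=\Phi_a^*g$. The example announced in Theorem \ref{t2} is given in the next section.

\section{Counterexamples and proof of Corollaries \ref{c1}, \ref{c2}, \ref{c3}}

\subsection{Counterexamples}\label{examples}

\emph{Theorem \ref{t1} fails in dimension $3$.} In \eqref{normal} take $x_1=x$, $x_2=e^t$ and $b=2+\arctan(t/2)$. We obtain the following analytic metric on $\R^3(s,t,x)$:
$$g=\Big(ds-\frac{2e^{-t}}{4+t^2}\,dx\Big)^2+(s^2+b^2)\,h,\qquad h=\frac{t^2+2t+4}{b\,(4+t^2)^2}\,\big(dt^2+e^{-2t}dx^2\big).$$
The function $b$ lies between two positive constants, and the $h$-length of $\partial_t$ is comparable to $1/|t|$ for large $|t|$. So along a curve of finite $g$-length $t$ is bounded; then $x$ is bounded, and then $s$ is bounded. Hence $g$ is complete, and so is $h$.

The surface $(\R^2,h)$ is complete and noncompact, so $\kappa\not\equiv1$. By \eqref{curv} and analyticity, the nullity is spanned by $\partial_s$ on a dense set. A local product decomposition would have a one-dimensional factor, which lies in the nullity. Since $\partial_s$ is nowhere parallel, $g$ is nowhere reducible. Replacing $s^2$ by $(s+a)^2$ with $a\ne0$ gives a complete metric which has the same curvature tensor and is not proportional to $g$.

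\medskip
\emph{Theorem \ref{t1} fails if $U$ is not dense.} Take a smooth metric $dr^2+f(r)^2g_{S^{n-1}}$ on $S^n$ such that $f'=1/2$ on a closed interval $I$, and the sectional curvature is positive for $r\notin I$. Over $I$ this is a nonflat cone over a round sphere, so the metric is nowhere reducible. Every reparametrization of $r$ supported inside $I$ preserves the curvature tensor, and only the trivial one is a homothety.

\subsection{Proof of the corollaries}

\emph{Corollary \ref{c1}.} If $m=3$, we apply \S\ref{case1}. If $m=2$, then $\dim N_x\ge n-2$ everywhere. By \cite[Theorem A]{FZ}, a complete metric of finite volume with this property is, near each nonflat point, the product of a surface and a flat factor. Our assumptions exclude this.

\medskip
\emph{Corollary \ref{c2}.} If $\phi$ preserves $R$, then $\phi^*g=c\,g$ for a constant $c$. A homothety of a complete nonflat manifold onto itself is an isometry \cite[Chapter VI, \S3]{KN}, so $c=1$.

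\medskip
\emph{Corollary \ref{c3}.} Let $F_j$ and $\bar F_i$ be the tangent distributions of the nonflat irreducible de Rham factors of $g$ and of $\bar g$. Put $D_j=D\cap F_j$ and $\bar D_i=D\cap\bar F_i$. We work on a small open subset of $U$ on which all the intersections $D_j\cap\bar D_i$ have constant rank.

The space $D_j$ is spanned by the vectors $R(X,Y)Z$ with $Z\in D_j$. Since $R$ splits along the $\bar F_i$, it is enough to take $X$ and $Y$ in the same $\bar F_i$. Then $R(X,Y)Z\in D_j\cap\bar D_i$. So $D_j$ is the sum of the subbundles $D_j\cap\bar D_i$, and each of them is invariant under the curvature operators. Lemma \ref{l1}(a), applied to a leaf of $F_j$, shows that $D_j\subseteq\bar D_i$ for some $i$. By symmetry, $D_j=\bar D_i$. (Lemmas \ref{l1} and \ref{l2} are valid for surfaces as well.)

By Lemma \ref{l2}, the brackets of this bundle generate both $F_j$ and $\bar F_i$ on an open set. By analyticity, $F_j=\bar F_i$ everywhere. The leaves of this foliation are totally geodesic for both metrics, so the two induced metrics again satisfy \eqref{same}. If the leaves have dimension $\ge3$, Theorem \ref{t1} or Theorem \ref{t2} applies. If they are surfaces, then $A$ commutes with $J$ on a dense set, so $\bar g=e^{2u}g$ on each leaf, and \eqref{same} reads $\Delta_gu=0$. \qed

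\end{document}
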